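\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\BMO}{BMO}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\Rpl}{\mathbb R^{n+1}_+}
\newcommand{\E}{\mathbb E}
\newcommand{\ba}{\mathbf a}
\newcommand{\one}{\mathbf 1}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}

\begin{document}
\title[The Dirichlet problem by orthogonal projections]{The Dirichlet problem for operators with a BMO anti-symmetric part: a proof by orthogonal projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Hofmann, Li, Mayboroda and Pipher: if $A$ is real and independent of $t$, with bounded elliptic symmetric part and $\BMO$ anti-symmetric part, then the Dirichlet problem for $\divg(A\nabla u)=0$ in $\Rpl$ is uniquely solvable for data in $L^p$, for all large $p$. The Kato square root estimate and the semigroup bounds of the earlier proofs are replaced by the Pythagorean theorem for orthogonal projections onto local solutions. Apart from the boundedness of the bilinear form, we quote from elliptic theory only the De Giorgi--Nash--Moser estimates and the solvability of the continuous Dirichlet problem.
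\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of main results}

A divergence-free drift can be absorbed into the leading coefficients of an elliptic equation as an anti-symmetric matrix. Seregin, Silvestre, \v{S}ver\'ak and Zlato\v{s} \cite{SSSZ} showed that the interior theory of De Giorgi, Nash and Moser survives when this matrix is only in $\BMO$. Li and Pipher \cite{LP} developed the corresponding boundary theory. Hofmann, Li, Mayboroda and Pipher \cite{HLMP} then solved the Dirichlet problem with $L^p$ data in the half-space, for coefficients independent of the transverse variable $t$. Our purpose is to give a simple proof of this last theorem.

Some restriction on the dependence on $t$ is needed, since elliptic measure can otherwise be singular \cite{CFK,MM}. For symmetric $t$-independent matrices, Jerison and Kenig \cite{JK} obtained $L^2$ solvability from a Rellich identity. Without symmetry one can only expect solvability for large $p$. For bounded coefficients this was proved in the plane by Kenig, Koch, Pipher and Toro \cite{KKPT}, and in all dimensions by Hofmann, Kenig, Mayboroda and Pipher \cite{HKMP}. The latter proof was shortened and extended in \cite{AEN,HLM}.

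All the proofs that we know in the non-symmetric case with $n\ge2$ rest on the solution of the Kato problem \cite{AHLMT}. They combine it with adapted Hodge decompositions, estimates for a semigroup or resolvent on $\Rn$, and integration by parts on sawtooth regions. For $\BMO$ coefficients, \cite{HLMP} needs these tools with exponents above $2$, and draws on the Kato estimate of \cite{EH} and the $L^p$ theory of \cite{HLMP2}. The recent work \cite{PPU} on the regularity problem also relies on semigroup estimates.

We turn to the precise statement. Let $n\ge2$, and let $A=A(x)$, $x\in\Rn$, be a real $(n+1)\times(n+1)$ matrix. Assume that its symmetric and anti-symmetric parts satisfy
\begin{equation}\label{hyp}
 A^s\zeta\cdot\zeta\ge\lambda_0|\zeta|^2\quad(\zeta\in\R^{n+1}),\qquad
 \|A^s\|_{L^\infty}\le\lambda_0^{-1},\qquad \|A^a\|_{\BMO(\Rn)}\le\Lambda_0 .
\end{equation}
Put $L=-\divg_{x,t}(A\nabla_{x,t})$. A \emph{solution} in an open set is a function $u\in W^{1,2}_{\rm loc}$ with $\iint A\nabla u\cdot\nabla\vp=0$ for all $\vp\in C_0^\infty$. Let $\Gamma(x)=\{(y,t):|y-x|<t\}$ and $Nu(x)=\sup_{\Gamma(x)}|u|$. The Dirichlet problem with datum $f\in L^p(\Rn)$ is
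\[
(D)_p\qquad
\begin{cases}
Lu=0\quad\text{in }\Rpl,\\
u(Y)\to f(x)\quad\text{as }Y\to(x,0)\text{ in }\Gamma(x),\text{ for a.e. }x,\\
Nu\in L^p(\Rn).
\end{cases}
\]

\begin{thm}[\cite{HLMP}]\label{main}
Assume \eqref{hyp}. There is $p_0=p_0(n,\lambda_0,\Lambda_0)\in(1,\infty)$ such that, for $p_0<p<\infty$ and $f\in L^p(\Rn)$, the problem $(D)_p$ has exactly one solution. It satisfies $\|Nu\|_{L^p}\le C(n,\lambda_0,\Lambda_0,p)\|f\|_{L^p}$.
\end{thm}

Our proof uses no Kato estimate, semigroup, higher integrability of gradients, sawtooth region or Green function. The facts about $L$ that we quote are the four statements (A)--(D) of Section \ref{tools}. As far as we know, the argument is new for bounded coefficients as well.

\section{An overview of the proof of Theorem \ref{main}}

For a cube $Q\subset\Rn$ with center $x_Q$ and side $\ell(Q)$, let $X_Q=(x_Q,\ell(Q))$. The letters $C,c$ denote positive constants depending only on $n,\lambda_0,\Lambda_0$. Theorem \ref{main} will be deduced from the following inequality.

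\begin{thm}\label{logthm}
Let $u\ge1$ be a solution in $\Rpl$, continuous up to the boundary. Then for every cube $Q\subset\Rn$,
\begin{equation}\label{log}
 \fint_Q\log u(x,0)\,dx+\frac1{|Q|}\int_0^{\ell(Q)}\!\!\int_Q|\nabla\log u|^2\,t\,dx\,dt\le C\big(1+\log u(X_Q)\big).
\end{equation}
\end{thm}

If $u$ is any solution with $|u|\le1$, we may apply \eqref{log} to $2+u(x,t+\eps)$ and let $\eps\to0$. This gives the Carleson measure estimate for $t|\nabla u|^2$ that is central in \cite{HLMP}, where it is combined with the criterion of \cite{KKiPT} to obtain the $A_\infty$ property. We shall not need that criterion. The first term in \eqref{log} shows directly that a set filling half of $Q$ has elliptic measure bounded below, and this leads to $(D)_p$ by the maximum principle (Section \ref{last}).

To prove \eqref{log}, we test the equation with a multiple of $t/u$. The one difficult term is $\iint\ba\cdot\nabla\log u$, where $\ba$ is the last row of $A$. If $\ba$ were smooth, with $t|\nabla\ba|^2$ a Carleson measure, an integration by parts would handle it. Of course $\ba$ is rough, but it is only paired with gradients of solutions. So on each cube $U$ we project $\ba$ orthogonally onto the gradients of solutions in $U$, and choose the constant vector $q_U$ whose projection is closest. When $U$ is subdivided, the space onto which we project grows. The Pythagorean theorem therefore bounds the sum over all scales of the squared increments, and from this we deduce that the errors in replacing $\ba$ by $q_U$ are square summable (Section \ref{flux}). Since $A$ does not depend on $t$, the cubes can be moved vertically into Whitney position. There the vectors $q_U$ are glued into a field $q$ to which the integration by parts applies (Section \ref{logsec}).

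Several of these ideas are borrowed. The projections are a variant of the subadditive quantities of quantitative homogenization. Bounding the error by the subadditivity defect, through the Caccioppoli inequality and averages over subcubes, is the method of Armstrong and Smart \cite{AS}, in the form developed in \cite{AKM,AK}. We use it with an integral over translations in place of the expectation. David, Gloria, Mayboroda and Qi \cite{DGMQ} used homogenization in Whitney cubes to prove Carleson measure estimates, for locally periodic coefficients. The point here is that \emph{every} $t$-independent matrix homogenizes in Whitney cubes, with square summable errors. The integration by parts is that of Kenig and Pipher \cite{KP}, see also \cite{DPP}, and the test function $1/u$ is Moser's \cite{Mo}. Lemmas \ref{BL1} and \ref{BL2} follow an argument of Bennewitz and Lewis \cite{BL}. Uniqueness is obtained by vertical translation, as in \cite{HLMP}.

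\section{Technical tools}\label{tools}

Write $d=n+1$, and regard $A$ as defined on all of $\R^d$. Cubes have sides parallel to the axes. The letters $Q,R$ denote cubes in $\Rn$, and $U$ denotes an open cube in $\R^d$. We set
\[
 (F)_U=\fint_UF,\qquad \|F\|_{r,U}=\Big(\fint_U|F|^r\Big)^{1/r},\qquad\|F\|_U=\|F\|_{2,U}.
\]
Matrices carry the Hilbert--Schmidt norm. Let $\Delta(x,r)$ be a ball in $\Rn$, and $T(x,r)=\{X\in\Rpl:|X-(x,0)|<r\}$.

\subsection{Known results}
The following facts are proved in \cite[Sections 2--4]{LP}; see also \cite{SSSZ}. The first comes from the div-curl lemma \cite{CLMS}. None of them requires $t$-independence.

\begin{itemize}
\item[(A)] For $u\in W^{1,2}(U)$ and $\vp\in C_0^\infty(U)$, the form $B(u,\vp)=\iint_UA\nabla u\cdot\nabla\vp$ is bounded by $C\|\nabla u\|_{L^2(U)}\|\nabla\vp\|_{L^2(U)}$. It thus extends to $\vp\in W^{1,2}_0(U)$, and $B(\vp,\vp)=\iint_UA^s\nabla\vp\cdot\nabla\vp$.
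\item[(B)] Solutions are continuous and satisfy the Caccioppoli inequality, so locally uniform limits of solutions are solutions. A solution $u\ge0$ in $2U$ satisfies the Harnack inequality $\sup_Uu\le C\inf_Uu$.
\item[(C)] In a bounded Lipschitz domain, every continuous boundary function extends to a solution that is continuous on the closure. Such solutions obey the maximum principle.
\item[(D)] There is $\alpha=\alpha(n,\lambda_0,\Lambda_0)>0$ such that a solution $u$ in $T(x,r)$, continuous on the closure and zero on $\Delta(x,r)$, satisfies $|u(X)|\le C(|X-(x,0)|/r)^\alpha\sup|u|$.
\end{itemize}

We also recall that
\begin{equation}\label{null}
 \iint_U\partial_iv\,\partial_j\vp=\iint_U\partial_jv\,\partial_i\vp\qquad(v\in W^{1,2}(U),\ \vp\in W_0^{1,2}(U)).
\end{equation}
Hence subtracting a constant anti-symmetric matrix from $A$ changes neither $B$ nor the solutions. Fix $s=2d/(d-1)$, so that $\frac1{2d}+\frac1s+\frac12=1$ and $W^{1,2}(U)$ embeds compactly in $L^s(U)$. The John--Nirenberg and Sobolev inequalities give
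\begin{equation}\label{JN}
 \|A-(A^a)_U\|_{2d,U}\le C,\qquad \|h-(h)_U\|_{s,U}\le C\ell(U)\|\nabla h\|_U .
\end{equation}

\subsection{Two local estimates}

\begin{lem}\label{energy}
Let $u\in W^{1,2}(U)$ be a solution. Let $g$ be Lipschitz and zero on $\partial U$, and let $\Phi\in C^1(\R)$ have bounded derivative. Then
\[
 \iint_Ug\,\Phi'(u)\,A^s\nabla u\cdot\nabla u=-\iint_U\Phi(u)\,A\nabla u\cdot\nabla g .
\]
\end{lem}

\begin{proof}
For any $u\in C^\infty(\overline U)$, the left side minus the right side equals $B(u,g\Phi(u))$. All three expressions are continuous in $u\in W^{1,2}(U)$, by (A) and \eqref{JN}. For a solution, $B(u,g\Phi(u))=0$.
\end{proof}

Let $\cS(U)$ be the space of gradients of solutions belonging to $W^{1,2}(U)$. It is closed in $L^2(U;\R^d)$, because $A\in L^2(U)$. Given $K\in\{3,9,27,\dots\}$, divide $U$ into $K^d$ equal cubes $U'$, called its \emph{children}. We write $\E$ for the average over the children.

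\begin{lem}\label{interior}
For each $\eps>0$ there are $K$ and $C_\eps$, depending only on $\eps,n,\lambda_0,\Lambda_0$, such that
\[
 \|V\|_{\frac13U}^2\le\eps\|V\|_U^2+C_\eps\,\E|(V)_{U'}|^2\qquad\text{for all }U\text{ and }V\in\cS(U).
\]
\end{lem}

\begin{proof}
We may assume that $U$ is the unit cube and $(A^a)_U=0$. Write $V=\nabla h$ with $(h)_U=0$. Apply Lemma \ref{energy} with $\Phi(h)=h$ and a cut-off $g\ge\one_{\frac13U}$. By \eqref{JN},
\[
 \|V\|^2_{\frac13U}\le C\|h\|_{s,U}\|V\|_U .
\]
For $F\in L^2(U;\R^d)$, let $GF$ be the function of mean zero whose gradient is the orthogonal projection of $F$ onto gradients. Then $G:L^2\to L^s$ is compact, and $GV=h$. A bounded sequence $F_K$ with mean zero on each of the $K^d$ children tends weakly to $0$ as $K\to\infty$. So there are $\eta_K\to0$ such that $\|GF\|_{s,U}\le\eta_K\|F\|_U$ whenever $F$ has mean zero on each child. Splitting $V$ into its averages over the children and the remainder, we get
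\[
 \|h\|_{s,U}\le C\big(\E|(V)_{U'}|^2\big)^{1/2}+\eta_K\|V\|_U .
\]
Take $K$ large and use Young's inequality.
\end{proof}

From now on, $K$ is the integer given by Lemma \ref{interior} for $\eps=\frac14\exp(-\sqrt n)$.

\subsection{Elliptic measure}

\begin{lem}\label{measure}
{\rm(i)} Let $D$ be $\Rpl$, or $\Rpl$ with a box $\overline Q\times[0,r]$ removed. If $u$ is a bounded solution in $D$, continuous on $\overline D$, and $u\le0$ on $\partial D$, then $u\le0$ in $D$.

{\rm(ii)} There are Borel probability measures $\omega^X$ on $\Rn$ such that, for each bounded continuous $f$, the function $u_f(X)=\int f\,d\omega^X$ is a solution in $\Rpl$ with continuous boundary values $f$. Moreover,
\begin{equation}\label{tail}
 \omega^{(x,t)}\big(\Rn\setminus\Delta(x,r)\big)\le C(t/r)^\alpha .
\end{equation}
\end{lem}

\begin{proof}
(i) By (C) there is a solution $0\le h_r\le1$ in $T(0,r)$ equal to $0$ on $\Delta(0,r/2)$ and to $1$ on the spherical part of the boundary. For large $r$ we have $u\le\|u\|_\infty h_r$ in $D\cap T(0,r)$, and $h_r(X)\to0$ by (D).

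(ii) Let $u_r$ be the solution in $T(0,r)$ with boundary values $(x,t)\mapsto f(x)$. For $r'>r$, (D) gives $|u_r-u_{r'}|\le C(|X|/r)^\alpha\|f\|_\infty$ in $T(0,r)$. So $u_r$ converges locally uniformly on the closed half-space to a solution $u_f$. The map $f\mapsto u_f(X)$ is linear and positive, and takes the constant $1$ to $1$. If $f=0$ on $\Delta(x,r)$, then $|u_f(x,t)|\le C(t/r)^\alpha\|f\|_\infty$ by (D). The Riesz representation theorem now gives $\omega^X$ and \eqref{tail}.
\end{proof}

\section{Construction of the effective flux}\label{flux}

\subsection{A single cube}
Let $\ba=A^\intercal e_d$, so that $A\nabla u\cdot e_d=\ba\cdot\nabla u$. Let $\Pi_U$ be the orthogonal projection of $L^2(U;\R^d)$ onto $\cS(U)$. We identify vectors of $\R^d$ with constant fields, and define
\[
 \beta_U=\min_{\zeta\in\R^d}\|\Pi_U(\ba-\zeta)\|_U,\qquad m_U=1+\|A\|_U^2 .
\]
Let $q_U$ be the minimizing vector, which is unique by the next lemma. By definition,
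\begin{equation}\label{beta}
 \Big|\fint_U(\ba-q_U)\cdot V\Big|\le\beta_U\|V\|_U\qquad(V\in\cS(U)).
\end{equation}
By minimality, $\Pi_U(\ba-q_U)$ is orthogonal to every $\Pi_U\zeta$, hence to every $\zeta$. That is,
\begin{equation}\label{meanzero}
 \big(\Pi_U(\ba-q_U)\big)_U=0 .
\end{equation}

\begin{lem}\label{one}
We have $\|\Pi_U\zeta\|_U\ge c|\zeta|$ for $\zeta\in\R^d$, and
\[
 \beta_U+|q_U-(\ba)_U|\le C,\qquad \lambda_0-C\beta_U\le q_U\cdot e_d\le C .
\]
\end{lem}

\begin{proof}
By (A) and the Lax--Milgram lemma, there is $\vp\in W_0^{1,2}(U)$ such that $V_\zeta=\zeta+\nabla\vp\in\cS(U)$. Then $(V_\zeta)_U=\zeta$. Also $\|V_\zeta\|_U\le C|\zeta|$, as we see by subtracting $(A^a)_U$ from $A$ and using \eqref{JN}. Therefore
\[
 |\zeta|^2=\fint_U\zeta\cdot V_\zeta=\fint_U\Pi_U\zeta\cdot V_\zeta\le C|\zeta|\,\|\Pi_U\zeta\|_U .
\]
Next, $\beta_U\le\|\ba-(\ba)_U\|_U\le C$, and so
\[
 c\,|q_U-(\ba)_U|\le\|\Pi_U(q_U-(\ba)_U)\|_U\le\beta_U+\|\ba-(\ba)_U\|_U\le C .
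\]
Since $\ba\cdot e_d=A^se_d\cdot e_d$ is bounded, $q_U\cdot e_d\le C$. Finally take $\zeta=e_d$. The equation $B(t+\vp,\vp)=0$ reads $\fint_U(Ae_d\cdot\nabla\vp+A^s\nabla\vp\cdot\nabla\vp)=0$. Adding it to $\fint_UA^\intercal e_d\cdot(e_d+\nabla\vp)$, we find
\[
 \fint_U\ba\cdot V_{e_d}=\fint_UA^sV_{e_d}\cdot V_{e_d}\ge\lambda_0 .
\]
By \eqref{beta}, $q_U\cdot e_d=\fint_Uq_U\cdot V_{e_d}\ge\lambda_0-C\beta_U$.
\end{proof}

In particular $|q_U|^2\le Cm_U$. By the $\BMO$ condition, if two cubes have comparable sides and lie at a distance at most comparable to them, then their vectors $q_U$ differ by at most $C$, and their numbers $m_U$ are comparable.

\subsection{Summation over the scales}
Put $\gamma_U^2=\E|q_{U'}-q_U|^2$. Because $A$ does not depend on $t$, all our quantities are unchanged when $U$ is translated vertically. For any such quantity $F\ge0$, let
\[
 \langle F\rangle_k=\int_{\Rn}F_{U(x,k)}\exp(-|x|)\,dx\qquad(k\ge0),
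\]
where $U(x,k)$ is the cube of side $K^{-k}$ centered at $(x,0)$. Let $Q_0=(-\frac12,\frac12)^n$.

\begin{prop}\label{sum}
If $(A^a)_{Q_0}=0$, then $\sum_{k\ge0}\langle\beta^2+m\gamma^2\rangle_k\le C$ and $\sup_k\langle m^6\rangle_k\le C$.
\end{prop}

\begin{proof}
By the inequalities of Jensen and John--Nirenberg,
\[
 \langle m^6\rangle_k\le C\int_{\Rn}(1+|A|^{12})\exp(-|x|)\,dx\le C .
\]
Put $\kappa_k=\exp(\sqrt n\,K^{-k})$. Up to vertical translation, the children of $U(x,k)$ are cubes $U(x+y,k+1)$ with $|y|\le\sqrt n\,K^{-k}$. Hence
\begin{equation}\label{shift}
 \kappa_k^{-1}\langle F\rangle_{k+1}\le\langle\E F\rangle_k\le\kappa_k\langle F\rangle_{k+1}.
\end{equation}
The same holds for the average $\E_{\rm in}$ over the children contained in $\frac13U$.

\emph{Step 1: the Pythagorean theorem.}
For $\xi=(\zeta,\sigma)\in\R^d\times\R$, let $F_\xi=\zeta+\sigma\ba$. Let $M_U$ be the Gram matrix of $\Pi_Ue_1,\dots,\Pi_Ue_d,\Pi_U\ba$, so that $\xi\cdot M_U\xi=\|\Pi_UF_\xi\|_U^2$.\footnote{For $U=U(x,k)$ this is upper semicontinuous in $x$. Indeed, after translating to a fixed cube, the coefficients converge in $L^2$ as $x_j\to x$, so weak limits of gradients of solutions are gradients of solutions. Thus $M_U$, and with it every quantity integrated here, is a Borel function of $x$.}
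The restriction of $\Pi_UF_\xi$ to a child $U'$ lies in $\cS(U')$. So $\Pi_{U'}F_\xi-\Pi_UF_\xi$ is orthogonal to $\Pi_UF_\xi$ on $U'$, and
\begin{equation}\label{pyth}
 \E\|\Pi_{U'}F_\xi-\Pi_UF_\xi\|_{U'}^2=\xi\cdot D_U\xi,\qquad D_U:=\E M_{U'}-M_U .
\end{equation}
In particular, $D_U$ is positive semidefinite. Define
\[
 \tau_U^2=\tr D_U+\E|M_{U'}-M_U|^2,\qquad Y_U=|I+M_U|^2+m_U .
\]
Then $m_U\le Y_U\le Cm_U^2$. Since $\E m_{U'}=m_U$ and $\tr(M_UD_U)\ge0$,
\[
 \E Y_{U'}-Y_U=2\tr\big((I+M_U)D_U\big)+\E|M_{U'}-M_U|^2\ge\tau_U^2 .
\]
By Jensen's inequality, $\E Y_{U'}^3\ge(Y_U+\tau_U^2)^3\ge Y_U^3+m_U^2\tau_U^2$. We integrate this, using \eqref{shift} and $\langle Y^3\rangle_k\le C$, and obtain
\[
 \langle m^2\tau^2\rangle_k\le\langle Y^3\rangle_{k+1}-\langle Y^3\rangle_k+CK^{-k}.
\]
The sum telescopes:
\begin{equation}\label{tau}
 \sum_{k\ge0}\langle m^2\tau^2\rangle_k\le C .
\end{equation}

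\emph{Step 2: the sum for $\gamma$.}
Fix $U$ and take $\xi=(-q_U,1)$, so that $|\xi|^2\le Cm_U$. Put
\[
 V=\Pi_U(\ba-q_U),\qquad V'=\Pi_{U'}(\ba-q_U).
\]
The first $d$ coordinates of $M_U\xi$ form the vector $(V)_U$, which is zero by \eqref{meanzero}. Those of $M_{U'}\xi$ form $(V')_{U'}$. Thus $|(V')_{U'}|\le|(M_{U'}-M_U)\xi|$. Together with \eqref{pyth}, this gives
\begin{equation}\label{small}
 \E|(V')_{U'}|^2+\E\|V'-V\|_{U'}^2\le Cm_U\tau_U^2 .
\end{equation}
Let $\zeta=q_{U'}-q_U$. By \eqref{meanzero} for $U'$, we have $(V')_{U'}=(\Pi_{U'}\zeta)_{U'}$. Hence $\zeta\cdot(V')_{U'}=\|\Pi_{U'}\zeta\|_{U'}^2\ge c|\zeta|^2$, so $|\zeta|\le C|(V')_{U'}|$. By \eqref{small}, $\gamma_U^2\le Cm_U\tau_U^2$, and \eqref{tau} yields $\sum_k\langle m\gamma^2\rangle_k\le C$.

\emph{Step 3: the sum for $\beta$.}
By \eqref{small}, we also have $\E|(V)_{U'}|^2\le Cm_U\tau_U^2$. Since $\|V\|_U=\beta_U$, Lemma \ref{interior} and our choice of $K$ give
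\[
 \|V\|^2_{\frac13U}\le\frac{\beta_U^2}{4\kappa_0}+Cm_U\tau_U^2 .
\]
By minimality, $\beta_{U'}\le\|V'\|_{U'}\le\|V\|_{U'}+\|V'-V\|_{U'}$. Squaring and using \eqref{small} once more,
\[
 \E_{\rm in}\beta_{U'}^2\le\frac{\beta_U^2}{2\kappa_0}+Cm_U\tau_U^2 .
\]
By \eqref{shift}, $\langle\beta^2\rangle_{k+1}\le\frac12\langle\beta^2\rangle_k+C\langle m\tau^2\rangle_k$. As $\langle\beta^2\rangle_0\le C$, \eqref{tau} implies $\sum_k\langle\beta^2\rangle_k\le C$.
\end{proof}

\subsection{Gluing over Whitney cubes}
Let $\Omega=2Q_0\times(0,2)$, which is a cube in $\R^d$.

\begin{prop}\label{glue}
Assume $(A^a)_{Q_0}=0$, and let $H\ge3$ be an integer. There are a family $\cW$ of disjoint cubes $U\subset\Rn\times(0,3)$ that meet $\Omega$ and cover it up to a null set, numbers $\delta_U$, and a locally Lipschitz field $q:\Rn\times(0,3)\to\R^d$, with the following properties. On each $U\in\cW$,
\begin{gather}
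 H\ell(U)\le t\le KH\ell(U),\label{g0}\\
 \lambda_0\le q\cdot e_d\le C,\qquad |q-q_U|+\ell(U)|\nabla q|\le C,\label{g1}\\
 \beta_U+|q-q_U|+m_U^{1/2}\ell(U)(1+|\nabla q|)\le\delta_U .\label{g2}
\end{gather}
Moreover,
\begin{equation}\label{g3}
 \sum_{U\in\cW}\delta_U^2\,\ell(U)^n\le CH .
\end{equation}
The constants do not depend on $H$.
\end{prop}

\begin{proof}
Our quantities depend only on the base $R\subset\Rn$ of $U$, so we may write $q_R,\beta_R$, and so on. For $z\in Q_0$ and $k\ge1$, let $\mathcal D_k(z)$ be the grid of cubes of side $K^{-k}$ centered at the points of $z+K^{-k}\mathbb Z^n$. These grids are nested, since $K$ is odd. With $KR$ denoting the concentric dilate, set
\[
 \Sigma(z)=\sum_{k\ge1}\sum_{R\in\mathcal D_k(z)}\big(\beta_R^2+m_R\ell(R)^2+m_R\gamma_R^2+m_{KR}\gamma_{KR}^2\big)\exp(-|x_R|)\,|R| .
\]
Integration over $z\in Q_0$ turns each inner sum into an integral over $\Rn$. So $\int_{Q_0}\Sigma\le C$ by Proposition \ref{sum}, and we fix $z$ with $\Sigma(z)\le C$.

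Tile each slab $HK^{-k}<t<HK^{1-k}$, $k\ge1$, by cubes of side $K^{-k}$ with bases in $\mathcal D_k(z)$. Let $\cW$ consist of the tiles that meet $\Omega$. Then \eqref{g0} holds. Touching tiles have sides in ratio at most $K$. We may therefore take a Lipschitz partition of unity $\{\chi_U\}$ on $\Rn\times(0,H)$, indexed by all the tiles, such that $\chi_U\ge0$, $|\nabla\chi_U|\le C/\ell(U)$, and $\chi_U=0$ on the tiles that do not touch $U$.

Let $\tilde q_U$ be $q_U$ with its last coordinate replaced by $\max(q_U\cdot e_d,\lambda_0)$, and put
\[
 q=\sum_U\chi_U\,\tilde q_U .
\]
By Lemma \ref{one}, $\lambda_0\le q\cdot e_d\le C$ and $|\tilde q_U-q_U|\le C\beta_U$. Let $o_U$ be the maximum of $|q_{U^*}-q_U|$ over the tiles $U^*$ touching $U$. Then $o_U\le C$. Since the truncation does not increase distances,
\[
 |q-\tilde q_U|+\ell(U)|\nabla q|\le Co_U\quad\text{on }U .
\]
This gives \eqref{g1}. It also gives \eqref{g2}, with $\delta_U=C\big(\beta_U+m_U^{1/2}(\ell(U)+o_U)\big)$.

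To prove \eqref{g3}, consider two touching tiles with bases $Q\in\mathcal D_k(z)$ and $Q^*$, where $\ell(Q^*)\le\ell(Q)$. Let $R\in\mathcal D_k(z)$ contain $Q^*$. Then $Q^*$ is $R$ or a child of $R$, while $Q$ and $R$ are both children of $KR$. Hence
\[
 |q_Q-q_{Q^*}|\le C(\gamma_R+\gamma_{KR}).
\]
The numbers $m_Q,m_{Q^*},m_R,m_{KR}$ are comparable. Each $R$ arises in this way from at most $CH$ pairs of tiles, and is the base of at most $KH$ tiles. All the cubes $R$ relevant to $\cW$ have $|x_R|\le C$. The sum in \eqref{g3} is therefore at most $CH\,\Sigma(z)$.
\end{proof}

\section{Proof of the logarithmic estimate}\label{logsec}

We now prove Theorem \ref{logthm}. After a translation and a dilation, $Q=Q_0$. After subtracting a constant matrix from $A$, $(A^a)_{Q_0}=0$. By continuity and Fatou's lemma, it suffices to prove \eqref{log} for the solutions $u(x,t+\eps)$, $\eps>0$. So we may assume that $u\in W^{1,2}(\Omega)$. Put $v=\log u\ge0$.

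Take $\cW$, $q$ and $\delta_U$ from Proposition \ref{glue}, with $H$ to be chosen. Fix a Lipschitz function $0\le\psi\le1$ on $\Rpl$ that equals $1$ on $Q_0\times(0,1)$, vanishes outside $\Omega$, and is independent of $t$ for $t<1$. Define
\[
 \phi=\psi\,(q\cdot e_d)^{-1/2},\qquad J=\iint t\,\phi^2|\nabla v|^2<\infty .
\]
The factor $(q\cdot e_d)^{-1/2}$ is chosen so that $\phi^2q=(b,\psi^2)$ for some $\Rn$-valued field $b$. We have $\phi\le C$ and $|\nabla\phi|\le C(1+|\nabla q|)$. Since $|q|\le Cm_U^{1/2}$ on $U\in\cW$, \eqref{g2} gives
\begin{equation}\label{coef}
 m_U^{1/2}\ell(U)|\nabla\phi|\le C\delta_U,\qquad \ell(U)|\nabla b|\le C\delta_U\,\phi\qquad\text{on }U .
\end{equation}
The errors will be measured by $\mathcal E=\sum_{U\in\cW}\delta_U\|\phi\nabla v\|_U|U|$. By the Cauchy--Schwarz inequality, \eqref{g0} and \eqref{g3},
\begin{equation}\label{E}
 \mathcal E\le\Big(\sum_U\delta_U^2\ell(U)^n\Big)^{1/2}\Big(\sum_U\ell(U)\iint_U\phi^2|\nabla v|^2\Big)^{1/2}\le CJ^{1/2}.
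\end{equation}

By \eqref{g0} and \eqref{g1}, the function $g=t\phi^2$ is Lipschitz on $\Omega$, and it vanishes on $\partial\Omega$. Lemma \ref{energy}, with $\Phi(u)=1/u$ for $u\ge1$, yields
\begin{equation}\label{ibp}
 \lambda_0J\le\iint A\nabla v\cdot\nabla(t\phi^2)=\iint\psi^2\,\partial_tv+J_1+J_2+J_3,
\end{equation}
where
\[
 J_1=\iint tA\nabla v\cdot\nabla(\phi^2),\qquad J_2=\iint b\cdot\nabla_xv,\qquad J_3=\iint\phi^2(\ba-q)\cdot\nabla v .
\]

\emph{The term $J_1$.} Since $\|A\|_U\le m_U^{1/2}$, \eqref{g0} and \eqref{coef} give $|J_1|\le CH\mathcal E$.

\emph{The term $J_2$.} On $U$ we have $|b|+t|\nabla b|\le CHm_U^{1/2}$, so $b$ and $t\nabla b$ belong to $L^2(\Omega)$. Multiplying by $\min(1,t/\eps)$ and letting $\eps\to0$, we see that $tb_j\in W_0^{1,2}(\Omega)$. By \eqref{null}, $\iint\partial_t(tb_j)\,\partial_jv=\iint\partial_j(tb_j)\,\partial_tv$. Thus
\[
 J_2=\iint t\,\big(\divg_xb\;\partial_tv-\partial_tb\cdot\nabla_xv\big),
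\]
and $|J_2|\le CH\mathcal E$ by \eqref{g0} and \eqref{coef}.

\emph{The term $J_3$.} Fix $U\in\cW$ and let $\phi_U=\inf_U\phi$. On $U$, write
\[
 \phi^2(\ba-q)=\phi_U^2(\ba-q_U)+(\phi^2-\phi_U^2)(\ba-q_U)+\phi^2(q_U-q).
\]
Here $0\le\phi^2-\phi_U^2\le C\delta_U\phi$ by \eqref{coef}, and $|q_U-q|\le\delta_U$. Also $\|\ba-q_U\|_{2d,U}\le C$, by \eqref{JN} and Lemma \ref{one}. So the last two terms contribute at most $C\mathcal E$ to $J_3$.

For the first term, let $h=v-(v)_U$. The Harnack inequality gives $|h|\le C$ on $U$. The function $\exp h$ is a constant multiple of $u$, so
\[
 \nabla v=V+(1-\exp h)\nabla v,\qquad V=\nabla(\exp h)\in\cS(U),
\]
with $|V|\le C|\nabla v|$ and $|1-\exp h|\le C|h|$. By \eqref{beta}, H\"older's inequality and \eqref{JN},
\begin{align*}
 \Big|\fint_U(\ba-q_U)\cdot\nabla v\Big|
 &\le C\beta_U\|\nabla v\|_U+C\|\ba-q_U\|_{2d,U}\|h\|_{s,U}\|\nabla v\|_U\\
 &\le C\delta_U\|\nabla v\|_U+C\ell(U)\|\nabla v\|_U^2 .
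\end{align*}
Multiply by $\phi_U^2|U|$ and sum, using $\phi_U\le\phi\le C$ and $\ell(U)\le t/H$. We obtain
\[
 |J_3|\le C\mathcal E+\frac CH\,J .
\]

\emph{Conclusion.} Fix $H$ so that the last term is at most $\lambda_0J/4$. Then \eqref{E}, \eqref{ibp} and Young's inequality give
\[
 \frac{\lambda_0}2J\le C+\iint\psi^2\,\partial_tv
 =C-\int_{\Rn}\psi^2(x,0)\,v(x,0)\,dx-\iint v\,\partial_t(\psi^2).
\]
The function $\partial_t(\psi^2)$ is supported where $1\le t\le2$ in $\overline\Omega$. There $0\le v\le v(X_{Q_0})+C$, by the Harnack inequality. On $Q_0\times(0,1)$ we have $\psi=1$ and $\phi\ge c$. Since $v\ge0$, \eqref{log} follows. \qed

\section{Proof of existence and uniqueness}\label{last}

In this section the cubes $Q\subset\Rn$ are closed, and $\cM$ is the uncentered Hardy--Littlewood maximal operator over cubes.

\subsection{Absolute continuity of elliptic measure}

\begin{lem}\label{BL1}
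For each $\eps>0$ there is $C_\eps=C(\eps,n,\lambda_0,\Lambda_0)$ with the following property. If $F\subset Q$ is compact, $|F|\ge\frac12|Q|$, and $X=(x,t)$ with $t\ge\ell(Q)$, then
\[
 \omega^X(Q)\le C_\eps\,\omega^X(F)+\eps\,\omega^X(5Q).
\]
\end{lem}

\begin{proof}
Let $g\ge\one_F$ be bounded and continuous. If $\sigma>u_g(X_Q)$, then \eqref{log} for $u=1+u_g/\sigma$ gives $\frac12\log(1/\sigma)\le C(1+\log2)$. Hence
\begin{equation}\label{growth}
 u_g(X_Q)\ge c .
\end{equation}
Choose continuous functions with $\one_Q\le f_1\le\one_{2Q}$ and $\one_{4Q}\le f_2\le\one_{5Q}$. Let $\eta>0$ be small, and consider the top and the lateral sides of the box $3Q\times[0,\ell(Q)]$. At heights at least $\eta\ell(Q)$, we have $u_{f_1}\le1$, and $u_g\ge c_\eta>0$ by \eqref{growth} and the Harnack inequality. At lower heights, \eqref{tail} gives $u_{f_1}\le C\eta^\alpha$ and $u_{f_2}\ge1-C\eta^\alpha\ge\frac12$. Therefore
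\[
 u_{f_1}\le c_\eta^{-1}u_g+2C\eta^\alpha u_{f_2}
\]
on the top and the sides. This also holds on $\Rn\setminus3Q$, where $f_1=0$. By Lemma \ref{measure}(i), it holds at $X$. Choose $\eta$ with $2C\eta^\alpha\le\eps$, and take the infimum over $g$.
\end{proof}

\begin{lem}\label{BL2}
There is $\theta=\theta(n,\lambda_0,\Lambda_0)>0$ such that $\omega^{(x,t)}(E)\le C(|E|/t^n)^\theta$ for every Borel set $E\subset\Rn$ and every $(x,t)\in\Rpl$.
\end{lem}

\begin{proof}
Write $\omega=\omega^{(x,t)}$. We may assume that $E$ is open and has finite measure. For a small dimensional constant $c_0$, let $E^*=\{\cM\one_E>c_0\}$. This set is open, it contains $E$, and $|E^*|\le C_0|E|$ with $C_0=C_0(n)>1$.

Take a Whitney decomposition of $E^*$ into cubes $Q$ such that the cubes $5Q$ lie in $E^*$ and have bounded overlap, while $C_1Q\not\subset E^*$, with $C_1=C_1(n)$. Then $|E\cap Q|\le c_0C_1^n|Q|$, which is at most $\frac12|Q|$ if $c_0$ is small enough.

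Suppose that $|E^*|\le t^n$. Then each $\ell(Q)\le t$, and Lemma \ref{BL1} applies with $F=Q\setminus E$. Summing over $Q$ and fixing a small $\eps$, we get
\[
 \omega(E)\le C\,\omega(E^*\setminus E)+\tfrac12\,\omega(E^*).
\]
Adding $C\omega(E)$ to both sides gives $\omega(E)\le\rho\,\omega(E^*)$, with $\rho=(C+\frac12)/(C+1)<1$. By iteration, $\omega(E)\le\rho^j$ whenever $C_0^j|E|\le t^n$. This proves the lemma.
\end{proof}

\subsection{Existence}
Put $p_0=2n/\alpha+2/\theta$. We claim that for every Borel function $f$,
\begin{equation}\label{max}
 \int|f|\,d\omega^X\le C\big(\cM(|f|^{p_0})(z)\big)^{1/p_0}\qquad\text{for }X=(x,t)\in\Gamma(z).
\end{equation}
We may assume that $\cM(|f|^{p_0})(z)=1$. For $\sigma,r\ge1$, the set where $|f|>\sigma$ meets $\Delta(x,rt)$ in measure at most $C(rt)^n\sigma^{-p_0}$. By \eqref{tail} and Lemma \ref{BL2},
\[
 \omega^X\{|f|>\sigma\}\le Cr^{-\alpha}+C(r^n\sigma^{-p_0})^\theta .
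\]
For $r=\sigma^{2/\alpha}$ the right side is $C\sigma^{-2}$. Integrating in $\sigma$ proves \eqref{max}.

Let $p_0<p<\infty$ and $f\in L^p(\Rn)$, and set $u_f(X)=\int f\,d\omega^X$. By \eqref{max} and the maximal theorem, $\|Nu_f\|_{L^p}\le C_p\|f\|_{L^p}$. Any function $u$ satisfies $|u(x,t)|\le Nu$ on $\Delta(x,t)$, so
\begin{equation}\label{decay}
 |u(x,t)|\le Ct^{-n/p}\|Nu\|_{L^p}.
\end{equation}
Take continuous, compactly supported $f_j\to f$ in $L^p$. By \eqref{decay}, $u_{f_j}\to u_f$ locally uniformly in $\Rpl$, so $u_f$ is a solution. Since $u_{f_j}$ is continuous up to the boundary,
\[
 \limsup_{\Gamma(x)\ni Y\to(x,0)}|u_f(Y)-f(x)|\le Nu_{f-f_j}(x)+|f_j(x)-f(x)| .
\]
The right side tends to $0$ in $L^p$, so the left side vanishes for a.e. $x$. Thus $u_f$ solves $(D)_p$.

\subsection{Uniqueness}
Let $u$ be any solution of $(D)_p$ with datum $f$, and let $\eps>0$. The function $u(x,t+\eps)$ is a solution, is continuous up to the boundary, and is bounded by \eqref{decay}. By Lemma \ref{measure},
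\[
 u(x,t+\eps)=\int u(y,\eps)\,d\omega^{(x,t)}(y).
\]
As $\eps\to0$, $u(\cdot,\eps)\to f$ almost everywhere, and hence in $L^p$, since $|u(\cdot,\eps)|\le Nu$. By \eqref{max} and \eqref{decay}, integration against $\omega^{(x,t)}$ is continuous on $L^p$. Therefore $u=u_f$, and Theorem \ref{main} is proved. \qed

\end{document}
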